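\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Xn}{X^{[n]}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[Hyperk\"ahler structures on Hilbert schemes]
{Hyperk\"ahler structures on Hilbert schemes of quasi-projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Qin and Wang asked for which smooth quasi-projective surfaces $X$ the Hilbert schemes of points $\Xn$ are hyperk\"ahler. We answer this question when the boundary of $X$ is negative definite: $\Xn$ has a hyperk\"ahler metric, complete or not, if and only if $X$ is open in a K3 or an abelian surface. In particular, no Hilbert scheme of points on the cotangent bundle of a curve of genus at least two is hyperk\"ahler.

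We also answer the question for symplectic surfaces with a contracting $\C^*$-action of weight one. For surfaces with pure cohomology and semidefinite boundary, we reduce the question for complete metrics to two surfaces over each elliptic curve and to the surfaces of the Painlev\'e equations.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex surface, and let $\Xn$ be the Hilbert scheme of $n$ points on $X$. For projective $X$, the Hilbert scheme is hyperk\"ahler exactly when $X$ is a K3 or an abelian surface, by Beauville's construction \cite{Be} and the Calabi--Yau theorem. This paper concerns surfaces which are quasi-projective and not projective.

Ruan \cite{Ru} conjectured that the cohomology ring of a hyperk\"ahler resolution of an orbifold is the Chen--Ruan ring of the orbifold. Li, Qin and Wang \cite{LQW} obtained this isomorphism for $\Xn \to X^n/S_n$ under two hypotheses. The canonical class of $X$ should be numerically trivial, and $X$ should have the {\em S-property}, which says that all of its rational cohomology comes from a smooth projective compactification. They then asked for which of these surfaces the Hilbert schemes are hyperk\"ahler. The same problem for general noncompact surfaces was raised in \cite{Bi}.

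Two families of examples are singled out in \cite{LQW}: the minimal resolutions of the singularities $\C^2/\Gamma$ with $\Gamma \subset SL_2(\C)$, and the cotangent bundles $T^*C$ of smooth projective curves. For the first family, the Hilbert schemes are quiver varieties and hence hyperk\"ahler \cite{Na1, Na2, Ku}. For an elliptic curve $E$, the Hilbert schemes of $T^*E$ and of four of its resolved quotients are moduli spaces of parabolic Higgs bundles \cite{GNR, Gro}, and these are hyperk\"ahler too. For a curve $C$ of higher genus, Feix and Kaledin \cite{Fe, Ka} constructed hyperk\"ahler metrics near the zero section of $T^*C$.

The answer depends on the curve at infinity. Write $X = \Xbar - D$, where $\Xbar$ is smooth and projective and $D$ is a curve. We call $X$ {\em concave}, {\em semidefinite} or {\em indefinite} according as the intersection matrix of $D$ is negative definite, negative semidefinite and degenerate, or neither. Our first result (Theorem~\ref{th:concave}) settles the concave case. It imposes no condition on the metric at infinity, and the holomorphic symplectic form need not be algebraic.

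\begin{theorem} \label{intro1}
Let $X$ be a concave surface and $n \ge 1$. Then $\Xn$ has a hyperk\"ahler structure if and only if $X$ is a Zariski open subset of a K3 surface or of an abelian surface.
\end{theorem}

By the Hodge index theorem, a surface containing a complete curve of positive self-intersection is concave. So the answer for the second family above is negative in genus at least two (Corollary~\ref{cor:cotangent}).

\begin{corollary} \label{intro_cor}
Let $C$ be a smooth projective curve of genus at least $2$, and let $n \ge 1$. Then $(T^*C)^{[n]}$ has no Ricci-flat K\"ahler metric, complete or not. In particular, it is not hyperk\"ahler.
\end{corollary}

The reason is that every K\"ahler form on the configuration space of a concave surface has finite volume. For a hyperk\"ahler metric, this makes the holomorphic volume form square integrable, so that it extends to $\Xbar^n$. Finiteness of Monge--Amp\`ere mass was used in a similar way in \cite{BBEGZ} to constrain the singularities of Fano varieties whose regular locus is K\"ahler--Einstein.

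For the next statement, let $E^\natural$ denote the total space of a nontrivial $\Oc_E$-torsor over an elliptic curve $E$. The additive Sakai surfaces are recalled in Definition~\ref{def:sakai}; they arise as spaces of initial conditions of the Painlev\'e equations \cite{Sa, ST}. We prove the following in Theorem~\ref{th:semidefinite}.

\begin{theorem} \label{intro2}
Let $X$ be a surface with the S-property which is not indefinite. Assume that $\Xn$ has a hyperk\"ahler structure for some $n \ge 1$, and that either the metric is complete or $X$ is birationally ruled. Then $X$ is $E \times \C$ or $E^\natural$ for an elliptic curve $E$, or $X$ is an additive Sakai surface.
\end{theorem}

The cotangent bundles $T^*C$, and the resolutions of $\C^2/\Gamma$ for $\Gamma \ne 1$, have a contracting $\C^*$-action for which the symplectic form has weight one. We say that such a surface is {\em of cotangent type} (Definition~\ref{def:cotangent}). Every surface of cotangent type satisfies the hypotheses of \cite{LQW}. Within this class, the known hyperk\"ahler examples are the only ones (Theorem~\ref{th:cotangent}).

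\begin{theorem} \label{intro3}
Let $X$ be a surface of cotangent type and $n \ge 1$. Then $\Xn$ has a hyperk\"ahler structure if and only if $X$ is the minimal resolution of $\C^2/\Gamma$, or of $T^*E/\mu_k$ with $k \in \{1,2,3,4,6\}$.
\end{theorem}

These results do not answer the question of \cite{LQW} in full. The existence statements above follow from known constructions, and our contribution is the converse in each case. For indefinite surfaces, which include the affine ones, we have only the necessary condition in Lemma~\ref{lem:complete}. Remark~\ref{rmk:open} lists the cases that we do not decide.

Sect.~\ref{sect_volume} proves the finiteness of volume, and Sect.~\ref{sect_concave} applies it to concave surfaces. Semidefinite surfaces are treated in Sect.~\ref{sect_semi}, and surfaces of cotangent type in Sect.~\ref{sect_cot}.

\medskip\noindent
{\bf Conventions:} The letter $X$ always denotes a connected smooth quasi-projective complex surface which is not projective. A hyperk\"ahler structure on a complex manifold is a hyperk\"ahler metric having the given complex structure among its parallel ones. Completeness is assumed only where stated. Numerical equivalence is written $\equiv$.

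\section{Volumes of K\"ahler forms} \label{sect_volume}

\subsection{Preliminaries}
\par
${}$

Blowing up a point of $D$ adds an orthogonal summand $\langle -1 \rangle$ to its intersection lattice. Any two smooth compactifications of $X$ are dominated by a third one. Hence the division into concave, semidefinite and indefinite surfaces does not depend on $\Xbar$. For the same reason, the image of $H^*(\Xbar; \Q)$ in $H^*(X; \Q)$ does not depend on $\Xbar$. So the S-property can be tested on any smooth projective compactification.

Our obstructions use only the following part of a hyperk\"ahler structure.

\begin{definition}
A {\em Calabi--Yau structure} on a complex manifold of dimension $N$ is a pair $(\omega, \Theta)$, where $\omega$ is a K\"ahler form, $\Theta$ is a holomorphic $N$-form, and
\begin{eqnarray} \label{eq:CY}
\omega^N = i^{N^2}\, \Theta \wedge \overline{\Theta}.
\end{eqnarray}
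\end{definition}

The form $\Theta$ then has no zeros, and $\omega$ is Ricci-flat. A hyperk\"ahler structure gives a Calabi--Yau structure in which $\Theta$ is a constant multiple of the top power of the holomorphic symplectic form.

Let $U_n \subset X^n$ be the set of $n$-tuples of distinct points. Its complement in $X^n$ has codimension at least $2$, and the natural map $U_n \to \Xn$ is \'etale.

\begin{lemma} \label{lem:trivial}
Let $\Theta$ be a holomorphic $2n$-form on $\Xn$ without zeros. Its pullback to $U_n$ extends to an $S_n$-invariant holomorphic form $\widetilde\Theta$ on $X^n$ without zeros. In particular, $K_X$ is holomorphically trivial.
\end{lemma}
\begin{proof}
The extension exists by Hartogs' theorem. Its zero set is a divisor contained in $X^n - U_n$, so it is empty. Restricting $\widetilde\Theta$, as a section of $K_{X^n}$, to $X \times \{(x_2, \ldots, x_n)\}$ trivializes $K_X$.
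\end{proof}

We need two extension theorems. Let $A$ be a nowhere dense analytic subset of a complex manifold $M$, and let $T$ be a closed positive $(1,1)$-current on $M - A$.
\begin{enumerate}
\item[(E1)] If $A$ has codimension at least $2$, then $T$ extends to a closed positive current on $M$ (Harvey \cite{Ha}).
\item[(E2)] If $T$ has finite mass near every point of $A$, then its extension by zero is closed (Skoda and El Mir; see \cite[Chapter~III]{De}).
\end{enumerate}

\subsection{Finiteness of the volume}
\par
${}$

\begin{proposition} \label{prop:finite}
Let $Z$ be a smooth projective variety of dimension $N$, and let $\nu: Z \to W$ be a proper modification of a normal compact complex space. Let $A \subset W$ be an analytic subset of codimension at least $2$ such that $\nu$ is an isomorphism over $W - A$. Put $U = \nu^{-1}(W - A)$. Then
$$\int_U \omega^N < \infty$$
for every K\"ahler form $\omega$ on $U$.
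\end{proposition}
\begin{proof}
Fix a K\"ahler form $\theta$ on $Z$. We first show that
\begin{eqnarray} \label{eq:mass}
\int_U \omega \wedge \theta^{N-1} < \infty.
\end{eqnarray}
Identify $U$ with $W - A$. By the local parametrization theorem, every point of $W$ has a neighborhood $W'$ with a finite holomorphic map $p: W' \to P$ onto a polydisc $P \subset \C^N$. The set $A' = p(A \cap W')$ is analytic of codimension at least $2$. Over $P - A'$, the map $p$ is proper and its source is contained in $U$. So $T = p_*\omega$ is a closed positive current on $P - A'$. By (E1) it extends to $P$, where we can write $T = dd^c u$ with $u$ plurisubharmonic.

Choose a proper analytic subset $B \subset P$ which contains $A'$ and outside which $p$ is a covering. On $P - B$, the current $T$ is the smooth form obtained by summing $\omega$ over the sheets. Hence $u$ is smooth on $P - B$, and $p^*T \ge \omega$ over $P - B$. The function $v = u \circ p \circ \nu$ is plurisubharmonic on the manifold $Z' = \nu^{-1}(W')$. Outside a nowhere dense analytic subset, it is smooth and satisfies $dd^c v \ge \omega$. Therefore, for every compact $L \subset Z'$,
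$$\int_{L \cap U} \omega \wedge \theta^{N-1} \le \int_L dd^c v \wedge \theta^{N-1} < \infty.$$
Since $Z$ is compact, (\ref{eq:mass}) follows.

By (\ref{eq:mass}) and (E2), $\omega$ extends to a closed positive current $\widetilde\omega$ on $Z$. The rest is a special case of a result of Boucksom \cite{Bou}, which can be seen directly as follows. Take a finite morphism $q: Z \to \PP^N$ and put $S = q_*\widetilde\omega$. Let $B' \subset \PP^N$ be a hypersurface containing $q(Z - U)$ and the branch locus of $q$. Outside $B'$, the current $S$ is locally the sum of the forms $\omega$ on the different sheets. All mixed products of these forms are positive, so $S^N \ge q_*(\omega^N)$ there.

Convolve $S$ with a smooth approximate identity on the group $U(N+1)$. As this group acts transitively on $\PP^N$, we get smooth closed semipositive forms $S_k$ in the cohomology class $[S]$. They converge to $S$ locally uniformly outside $B'$. By Fatou's lemma,
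$$\int_U \omega^N \le \int_{\PP^N - B'} S^N \le \liminf_{k \to \infty} \int_{\PP^N} S_k^N = [S]^N < \infty.$$
This proves the proposition.
\end{proof}

Now assume that $X = \Xbar - D$ is concave. By Grauert's criterion \cite{Gra}, there is a contraction $\Xbar \to \widehat X$ onto a normal compact complex surface which maps $D$ to a finite set and is an isomorphism on $X$. The complement of $U_n$ in $\widehat X^n$ is analytic of codimension $2$. Proposition~\ref{prop:finite}, applied to $\Xbar^n \to \widehat X^n$, gives the following.

\begin{corollary} \label{cor:finite}
If $X$ is concave, then every K\"ahler form on $U_n$ has finite volume.
\end{corollary}

\section{The Hilbert scheme $\Xn$ for $X$ concave} \label{sect_concave}

\begin{theorem} \label{th:concave}
For a concave surface $X$, the following are equivalent.
\begin{enumerate}
\item[{\rm (i)}] $\Xn$ has a Calabi--Yau structure for some $n \ge 1$.
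\item[{\rm (ii)}] $\Xn$ has a hyperk\"ahler structure for every $n \ge 1$.
\item[{\rm (iii)}] $X$ is a Zariski open subset of a K3 surface or of an abelian surface.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (ii) implies (i). Let $S$ be a K3 or an abelian surface. Then $S^{[n]}$ is a compact K\"ahler manifold with a holomorphic symplectic form, so it is hyperk\"ahler \cite{Be}. If $X$ is open in $S$, then $\Xn$ is open in $S^{[n]}$. Thus (iii) implies (ii).

Assume (i). Let $(\omega, \Theta)$ be a Calabi--Yau structure on $\Xn$, and let $\widetilde\Theta$ be as in Lemma~\ref{lem:trivial}. By (\ref{eq:CY}) and Corollary~\ref{cor:finite}, $\widetilde\Theta$ is square integrable. A square integrable holomorphic form of top degree extends across a divisor. So $\widetilde\Theta$ extends to a holomorphic $2n$-form on $\Xbar^n$. Restricting it to $\Xbar \times \{(x_2, \ldots, x_n)\}$ with all $x_j \in X$, we obtain a form $\sigma \in H^0(\Xbar, K_{\Xbar})$ without zeros on $X$.

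The divisor $R$ of $\sigma$ is effective and supported on $D$. If $R \ne 0$, then $R^2 < 0$. Hence some component $G$ of $R$ satisfies $K_{\Xbar} \cdot G = R \cdot G < 0$. Since also $G^2 < 0$, the curve $G$ is a $(-1)$-curve, and we contract it. The new surface still contains $X$, the curves in the complement of $X$ still have a negative definite intersection matrix, and $\sigma$ descends. After finitely many steps we reach a smooth projective surface containing $X$ on which $\sigma$ has no zeros. It is a K3 or an abelian surface.
\end{proof}

\begin{lemma} \label{lem:index}
Assume that $P^2 > 0$ for some rational linear combination $P$ of complete curves in $X$. Then $X$ is concave.
\end{lemma}
\begin{proof}
The components of $D$ are orthogonal to $P$. By the Hodge index theorem, a divisor $R$ supported on $D$ has $R^2 \le 0$, with equality only if $R \equiv 0$. In that case, write $R = R_+ - R_-$ with $R_\pm$ effective and without common components. Then $R_\pm^2 = R_+ \cdot R_- \ge 0$, so $R_\pm \equiv 0$. Being effective, $R_+$ and $R_-$ are zero.
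\end{proof}

\begin{corollary} \label{cor:cotangent}
Let $C$ be a smooth projective curve of genus $g \ge 2$, and let $n \ge 1$. Then $(T^*C)^{[n]}$ has no K\"ahler metric whose Ricci curvature is everywhere nonnegative or everywhere nonpositive.
\end{corollary}
\begin{proof}
The zero section of $X = T^*C$ has self-intersection $2g - 2 > 0$. So $X$ is concave by Lemma~\ref{lem:index}. It is birationally ruled, so $\Xn$ has no Calabi--Yau structure by Theorem~\ref{th:concave}.

The symplectic form of $X$ induces a holomorphic $2n$-form $\Theta$ on $\Xn$ without zeros \cite{Be}. Given a metric $\omega$ as in the statement, write $\omega^{2n} = e^{\varphi}\, \Theta \wedge \overline\Theta$. One of the functions $\pm\varphi$ is plurisubharmonic. On a normal space, a plurisubharmonic function extends across an analytic subset of codimension at least $2$ \cite{GR}. So the pullback of this function to $U_n$ extends to the compact connected space $\widehat X^n$, and is constant. After rescaling $\Theta$, the pair $(\omega, \Theta)$ is a Calabi--Yau structure, a contradiction.
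\end{proof}

\begin{remark}
The proof that (i) implies (iii) uses only the pullback of the structure to $U_n$. So if $X$ is concave and (iii) fails, then $X^n/S_n$ is not a hyperk\"ahler orbifold either.
\end{remark}

\section{The Hilbert scheme $\Xn$ for $X$ semidefinite} \label{sect_semi}

We begin with a consequence of completeness which holds for all three types of surfaces.

\begin{lemma} \label{lem:complete}
If $\Xn$ has a complete Calabi--Yau structure for some $n \ge 1$, then $X$ is birationally ruled.
\end{lemma}
\begin{proof}
Otherwise, there is a nonzero section $s$ of $K_{\Xbar}^{\otimes m}$ for some $m \ge 1$. Let $(\omega, \Theta)$ be the given structure. By Lemma~\ref{lem:trivial}, the quotient $s^{\boxtimes n}/\widetilde\Theta^{\otimes m}$ is an $S_n$-invariant holomorphic function on $X^n$. Via the Hilbert--Chow morphism it defines a nonzero holomorphic function $f$ on $\Xn$. By (\ref{eq:CY}), there is a constant $c > 0$ such that
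$$\int_{\Xn} |f|^{2/m}\, \omega^{2n} = c \left( \int_{\Xbar} |s|^{2/m} \right)^n < \infty.$$
On a complete manifold with nonnegative Ricci curvature, a nonnegative subharmonic function lying in $L^p$ for some $0 < p < \infty$ is constant \cite{LS}. So $|f|$ is a nonzero constant, and $\Xn$ has finite volume. But a complete noncompact manifold with nonnegative Ricci curvature has infinite volume \cite{Ya}.
\end{proof}

\begin{definition} \label{def:sakai}
An {\em additive Sakai surface} is the complement, in a smooth projective rational surface $S$, of a divisor $F \in |-K_S|$ such that $F \cdot G = 0$ for every component $G$ of $F$, and $H^1(F; \Q) = 0$.
\end{definition}

The pairs $(S, F)$ are classified in \cite{Sa}; see also \cite{ST}.

\begin{proposition} \label{prop:list}
Let $X$ be a birationally ruled semidefinite surface with the S-property, and assume that $K_X$ is holomorphically trivial. Then $X$ is an additive Sakai surface, or $X$ is $E \times \C$ or $E^\natural$ for an elliptic curve $E$.
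\end{proposition}
\begin{proof}
After contracting $(-1)$-curves, we may assume that $D$ contains none. By Poincar\'e duality, the S-property says that $H^*_c(X; \Q) \to H^*(\Xbar; \Q)$ is injective. Equivalently,
\begin{eqnarray} \label{eq:onto}
H^*(\Xbar; \Q) \to H^*(D; \Q) \quad \text{is surjective.}
\end{eqnarray}
In particular, $D$ is connected. By Zariski's lemma, the radical of its intersection lattice is generated by an effective divisor $F$ whose support is $D$.

Put $K = K_{\Xbar}$. The class $c_1(K)$ vanishes in $H^2(X; \Z)$, so it is an integral combination of the components $D_j$ of $D$. Hence $K \cdot F = 0$. If $D$ is reducible, then $D_j^2 < 0$ for all $j$, and so $K \cdot D_j \ge 0$ because $D_j$ is not a $(-1)$-curve. Whether or not $D$ is reducible, it follows that $K \cdot D_j = 0$ for all $j$. Therefore
$$K \equiv aF, \qquad K^2 = 0$$
for some $a \in \Z$. Since $\Xbar$ is birationally ruled and $K^2 = 0$, it is either rational or a $\PP^1$-bundle over an elliptic curve $E$.

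Suppose that $\Xbar$ is rational. As $K^2 = 0$, it contains a $(-1)$-curve $G$. From $-1 = aF \cdot G$ and $F \cdot G \ge 0$ we get $a = -1$. So $F \in |-K|$. By (\ref{eq:onto}), $H^1(F; \Q) = 0$. Thus $X$ is an additive Sakai surface.

Suppose next that $p: \Xbar \to E$ is a $\PP^1$-bundle. If $D$ were reducible, its components would be rational $(-2)$-curves by adjunction. But the only rational curves in $\Xbar$ are the fibres. So $D = F$ is irreducible of arithmetic genus one. For a fibre $f$ we have $aD \cdot f = -2$. Hence $D$ dominates $E$, is therefore smooth, and is \'etale over $E$ of degree $1$ or $2$.

If the degree is $1$, then $X \to E$ is a torsor under a line bundle $L$, and $K_X \cong p^*L^{-1}$. We have $\deg L = -D^2 = 0$. If $L$ were nontrivial, then $H^1(E, L) = 0$, so the torsor would have a section. On this complete curve $K_X$ would be nontrivial. Hence $L \cong \Oc_E$, and $X$ is $E \times \C$ or $E^\natural$.

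It remains to exclude degree $2$. Base change along $D \to E$ gives an \'etale double cover $X' \to X$. Here $X'$ is the complement of two disjoint sections of self-intersection $0$ in a $\PP^1$-bundle over $D$. So $X'$ is the $\C^*$-bundle of a line bundle $M$ of degree $0$ on $D$. The covering involution $\tau$ lies over a translation of $D$ and exchanges the two sections. In a flat coordinate $z$ on $D$ and local fibre coordinates $w$, it has the form $(z, w) \mapsto (z + z_0, h(z)/w)$. Thus $\tau$ changes the sign of the globally defined nowhere vanishing form $dz \wedge dw/w$. Dividing a trivialization of $K_X$ by this form, we obtain a holomorphic function $\psi$ on $X'$ without zeros such that $\tau^*\psi = -\psi$.

The Laurent coefficients of $\psi$ along the fibres are sections of powers of $M$. If $M$ is not torsion, then $\psi$ is constant, which is absurd. If $M$ has order $r$, then a trivialization of $M^r$ gives a surjection $v: X' \to \C^*$, and $\psi$ is a function of $v$. We have $\tau^*v = c/v$ for some $c \in \C^*$. At a point where $v^2 = c$ we get $\psi = \tau^*\psi = -\psi$, again a contradiction.
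\end{proof}

\begin{theorem} \label{th:semidefinite}
Let $X$ be a surface with the S-property which is not indefinite. Assume that $\Xn$ has a Calabi--Yau structure for some $n \ge 1$, and that either the metric is complete or $X$ is birationally ruled. Then $X$ is one of the surfaces listed in Proposition~\ref{prop:list}.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:complete}, $X$ is birationally ruled in both cases. By Theorem~\ref{th:concave} it is not concave, so it is semidefinite. Now apply Lemma~\ref{lem:trivial} and Proposition~\ref{prop:list}.
\end{proof}

\begin{remark}
Both irrational surfaces in the list have hyperk\"ahler Hilbert schemes. For $E \times \C = T^*E$, see Example~\ref{ex:elliptic}. The surface $E^\natural$ is biholomorphic to $(\C^*)^2$, as observed by Serre. So its Hilbert scheme is biholomorphic to an open subset of the hyperk\"ahler manifold $(\C^2)^{[n]}$.
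\end{remark}

\section{Surfaces of cotangent type} \label{sect_cot}

\subsection{The structure of the surfaces}
\par
${}$

A function or a form $\alpha$ on a variety with a $\C^*$-action has {\em weight} $k$ if $t^*\alpha = t^k\alpha$ for all $t \in \C^*$.

\begin{definition} \label{def:cotangent}
A surface $X$ is {\em of cotangent type} if it is equipped with an algebraic $\C^*$-action and an algebraic symplectic form $\sigma$ of weight one, such that the fixed locus is projective and $\lim_{t \to 0} t \cdot y$ exists for every $y \in X$.
\end{definition}

Such a surface has pure cohomology \cite{HR}, which is equivalent to the S-property. Its canonical bundle is trivial. So the ring isomorphism of \cite{LQW} holds for all its Hilbert schemes.

At a fixed point there are local analytic coordinates of weights $a$ and $1 - a$ for some $a \ge 1$. If $a = 1$, the point lies on a fixed curve, and if $a \ge 2$, it is isolated. By the theorem of Bia{\l}ynicki-Birula \cite{BB} (see also \cite{HR}), $X$ is the disjoint union of the attracting sets of the fixed components. The attracting set of an isolated fixed point is an affine line. That of a fixed curve is open, and is the total space of its normal bundle. Hence there is exactly one fixed curve $C$. The form $\sigma$ identifies its normal bundle with $T^*C$. So $X$ is the union of the open set $T^*C$ and finitely many affine lines.

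The next lemma is a special case of the description of surfaces with a $\C^*$-action in \cite{OW}. We include a proof.

\begin{lemma} \label{lem:structure}
There are integers $m_x \ge 1$ for $x \in C$, almost all equal to $1$, with the following properties.
\begin{enumerate}
\item[{\rm (i)}] The invariant irreducible curves in $X$ are $C$ and curves $E_{x,a}$ with $x \in C$ and $1 \le a \le m_x$. A general point of $E_{x,a}$ has a stabilizer of order $a$.
\item[{\rm (ii)}] The curves $C, E_{x,1}, \ldots, E_{x,m_x}$ form a chain with transversal intersections. The curve $E_{x,m_x}$ is not complete, and $E_{x,a}$ is a rational $(-2)$-curve for $a < m_x$.
\item[{\rm (iii)}] The surface $X$ is determined by $C$ and the integers $m_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x \in C$, let $z$ be a rational function on $C$ which is a local parameter at $x$. Write covectors as $\xi\, dz$. Then $\C(X) = \C(C)(\xi)$, where $\xi$ has weight one. A regular $2$-form of weight one on $T^*C$ is a constant multiple of the canonical form. So we may assume that $\sigma = d\xi \wedge dz$.

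Let $G \subset X$ be an invariant irreducible curve. The valuation $\ord_G$ is invariant, so its value on a polynomial $\sum_j f_j \xi^j$ with $f_j \in \C(C)$ is the minimum of its values on the terms. If $\ord_G$ is trivial on $\C(C)$, then $\ord_G \xi = \pm 1$. The equality $\ord_G \sigma = 0$ then forces $\ord_G \xi = 1$, so that $G = C$.

Otherwise, $\ord_G$ restricts to $a \cdot \ord_x$ on $\C(C)$ for some $x \in C$ and $a \ge 1$. Put $b = \ord_G \xi$. Since $\ord_G$ takes the value $1$, there are integers $r, s$ with $ra + sb = 1$. Then $\pi = z^r \xi^s$ is a uniformizer along $G$, and $\eta = z^{-b} \xi^a$ restricts to a generator of the function field of $G$. We have
$$\sigma = \pm\, z\xi \, \frac{d\pi}{\pi} \wedge \frac{d\eta}{\eta},$$
so $0 = \ord_G \sigma = a + b - 1$. Thus $G$ is determined by $x$ and $a$, and we denote it by $E_{x,a}$. Along this curve,
\begin{eqnarray} \label{eq:orders}
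\ord z = a, \qquad \ord \xi = 1 - a.
\end{eqnarray}
As $\eta$ has weight $a$, the general stabilizer on $E_{x,a}$ has order $a$. The curve $E_{x,1}$ is the closure of $T^*_xC$.

Let $y$ be an isolated fixed point, with coordinates $u, v$ of weights $a, 1 - a$, where $a \ge 2$. The only invariant curves through $y$ are the two axes. Comparing stabilizers, we see that the attracting axis $\{v = 0\}$ is a curve $E_{x,a}$, and that $\{u = 0\}$ is a curve $E_{x', a-1}$. The local parameter $z$ at $x$ has an invariant divisor, so near $y$ it is a unit times $u^j v^a$ for some $j$. This unit is an eigenfunction which does not vanish at $y$, so it has weight zero. As $z$ has weight zero, $j = a - 1 > 0$. Hence $x' = x$.

Every curve $E_{x,a}$ with $a \ge 2$ lies outside $T^*C$, so it is the closure of the attracting line of such a point $y$. Therefore the set of $a$ for which $E_{x,a}$ exists is an interval $\{1, \ldots, m_x\}$, and consecutive curves meet transversally at a fixed point. For $a < m_x$, the curve $E_{x,a}$ consists of an orbit and two fixed points, at which it is smooth. So it is a smooth complete rational curve, and its self-intersection is $-2$ by adjunction. The curve $E_{x,m_x}$ contains only one fixed point. This proves (i) and (ii).

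To prove (iii), let $y$ be as above, and put
$$u' = z^{a-1}\xi^a, \qquad v' = z^{2-a}\xi^{1-a}.$$
By (\ref{eq:orders}), $u'/u$ and $v'/v$ are units at $y$. The functions in $\Oc_{C,x}$ have no poles along the two axes, so they are regular at $y$. Since $z = (u')^{a-1}(v')^a$, the localization of $\Oc_{C,x}[u', v']$ at the ideal $(u', v')$ is a regular local ring with parameters $u', v'$. Its inclusion in $\Oc_{X,y}$ is \'etale and birational, hence an equality. So all the local rings of $X$, as subrings of $\C(T^*C)$, are determined by the integers $m_x$.
\end{proof}

Let $g$ be the genus of $C$. We regard $(C, (m_x))$ as an orbifold curve, with Euler characteristic
$$\chi = 2 - 2g - \sum_{x \in C} \left( 1 - \frac{1}{m_x} \right).$$

\subsection{Examples with $\chi \ge 0$}

\begin{example} \label{ex:ADE}
Let $p, q \ge 1$. Let $\C^*$ act on the $A_{p+q-1}$-singularity $w_1w_2 = w_3^{p+q}$ with weights $p, q, 1$. Its minimal resolution is of cotangent type. Inspecting the stabilizers, we find that $C = \PP^1$ and that the orders $m_x$ are $(p, q)$.

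Next, let $\Gamma \subset SL_2(\C)$ be finite and not cyclic. The scalar action of $\C^*/\{\pm 1\}$ makes the minimal resolution of $\C^2/\Gamma$ a surface of cotangent type. By Lemma~\ref{lem:structure}, $C = \PP^1$ is the central curve of the Dynkin diagram. The orders are $(2,2,m)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$ in types $D_{m+2}$, $E_6$, $E_7$, $E_8$.

For all these surfaces, $\Xn$ is a smooth Nakajima quiver variety \cite{Ku}. So it is hyperk\"ahler \cite{Na1}.
\end{example}

\begin{example} \label{ex:elliptic}
Let $\mu_k$, with $k \in \{1,2,3,4,6\}$, be a cyclic group of automorphisms of an elliptic curve $E$ fixing the origin. Scaling the fibres makes the minimal resolution $X$ of $T^*E/\mu_k$ a surface of cotangent type. A point of $E$ with a stabilizer of order $m$ gives an $A_{m-1}$-singularity of the quotient. So the orbifold curve of $X$ is $E/\mu_k$. It is $E$ itself for $k = 1$. For $k = 2, 3, 4, 6$, it is $\PP^1$ with orders $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,3,6)$.

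By \cite{Gro} (see \cite{GNR} for $k = 1$), $\Xn$ is isomorphic to a moduli space of stable parabolic Higgs bundles. So it is hyperk\"ahler \cite{Ko}.
\end{example}

\subsection{The classification}
\par
${}$

\begin{theorem} \label{th:cotangent}
For a surface $X$ of cotangent type, the following are equivalent.
\begin{enumerate}
\item[{\rm (i)}] $\Xn$ has a Calabi--Yau structure for some $n \ge 1$.
\item[{\rm (ii)}] $\chi \ge 0$.
\item[{\rm (iii)}] $X$ is one of the surfaces in Examples~\ref{ex:ADE} and~\ref{ex:elliptic}.
\item[{\rm (iv)}] $\Xn$ has a hyperk\"ahler structure for every $n \ge 1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider the following combination of complete curves:
$$P = C + \sum_{x \in C} \sum_{a=1}^{m_x - 1} \left( 1 - \frac{a}{m_x} \right) E_{x,a}.$$
Along each chain, the coefficients form an arithmetic progression which starts at $1$ and would vanish at $a = m_x$. By Lemma~\ref{lem:structure}~(ii), $P \cdot E_{x,a} = 0$ for $a < m_x$. Since $C^2 = 2g - 2$, we get
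$$P^2 = P \cdot C = -\chi.$$
If $\chi < 0$, then $X$ is concave by Lemma~\ref{lem:index}. It contains $T^*C$, so it is birationally ruled, and Theorem~\ref{th:concave} shows that (i) fails. Thus (i) implies (ii).

If $\chi > 0$, then $C = \PP^1$, and the orders are among those listed in Example~\ref{ex:ADE}. There are at most three orbifold points, so the orders determine the orbifold curve. If $\chi = 0$, the orbifold curve is a quotient $E/\mu_k$ as in Example~\ref{ex:elliptic}. By Lemma~\ref{lem:structure}~(iii), (ii) implies (iii). The two examples show that (iii) implies (iv), and clearly (iv) implies (i).
\end{proof}

\begin{remark}
For the surfaces of cotangent type with $\chi < 0$, the ring $H^*(\Xn; \C)$ is isomorphic to the Chen--Ruan ring of $X^n/S_n$ by \cite{LQW}, although neither space is hyperk\"ahler. Within this class, the theorem of \cite{LQW} is therefore an instance of Ruan's conjecture for hyperk\"ahler resolutions only when $\chi \ge 0$.
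\end{remark}

\begin{remark} \label{rmk:open}
Among the surfaces considered in \cite{LQW}, we leave three classes undecided.
\begin{enumerate}
\item[(a)] The indefinite surfaces. If a complete metric is required, only the birationally ruled ones remain, by Lemma~\ref{lem:complete}.
\item[(b)] The semidefinite surfaces which are not birationally ruled and are not open in a K3 or an abelian surface. By Lemma~\ref{lem:complete}, their Hilbert schemes can only have incomplete hyperk\"ahler metrics.
\item[(c)] The additive Sakai surfaces not treated in \cite{Gro}. For those which are moduli spaces of meromorphic Higgs bundles or connections, a positive answer is predicted by Boalch's conjecture \cite{Boa} that their Hilbert schemes are again such moduli spaces.
\end{enumerate}
\end{remark}

\end{document}
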